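\documentclass[12pt,british,a4paper]{amsart}
\usepackage{babel,amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\kf}{\mathfrak k}
\newcommand{\tf}{\mathfrak t}
\newcommand{\zf}{\mathfrak z}
\newcommand{\bT}{\mathbf T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spec}{Spec}

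\begin{document}

\title{Hyperk\"ahler implosion for general compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C26, 53D20, 14L24}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Implosion replaces a Hamiltonian action of a compact Lie group $K$ by an action of a maximal torus $T$ with the same reductions. In symplectic geometry it was constructed for all $K$ by Guillemin, Jeffrey and Sjamaar \cite{GJS}. Its hyperk\"ahler counterpart should be governed by a universal stratified hyperk\"ahler space with an action of $K\times T$, whose torus reductions are the Kostant varieties. The underlying complex variety is known in advance. It is the affine closure $Q$ of $T^*(G/N)$, where $G=K_\C$ and $N$ is a maximal unipotent subgroup. The problem is to find the metric and to understand it on the singular set.

For $K=\SU(n)$, Dancer, Kirwan and Swann \cite{DKS1} obtained $Q$ as a hyperk\"ahler quotient of a space of quivers. In \cite{DKS2} they embedded an open subset of a hypertoric variety in $Q$, and described strata indexed by Levi subgroups and nilpotent orbits \cite[Theorem 8.1]{DKS2}. They suggested that Nahm's equations might extend these results to other groups. Dancer, Kirwan and R\"oser \cite{DKR} developed this suggestion, but their metric may be indefinite and their spaces are not identified with $Q$ in general.

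On the algebraic side, Gannon \cite{Ga} proved the conjecture of Ginzburg and Kazhdan \cite{GK} that $Q$ has symplectic singularities. Odaka \cite{Od}, extending joint work with Namikawa, has recently shown that every symplectic singularity germ has a hyperk\"ahler cone metric on its smooth locus. This gives the existence of a metric on $Q^\reg$. It does not identify the metric or treat the singular strata, and we shall not use it.

In this article we construct the stratified hyperk\"ahler structure on $Q$ for every simply connected compact group. We show that $Q/T$ is the space of pairs $(\bT,\tau)$, where $\bT$ is a bounded solution of Nahm's equations on $[0,\infty)$ and $\tau\in\tf^3$ is conjugate to its limit. The function
\begin{equation}\label{rho}
 \rho=\frac23\int_0^\infty\bigl(|\bT(t)|^2-|\tau|^2\bigr)\,dt
 +\sum_{\alpha>0}|\ip{\tau,\alpha^\vee}|
\end{equation}
is a hyperk\"ahler potential on \emph{every} symplectic leaf of $Q$, and the torus reductions carry the metrics of Kronheimer, Biquard and Kovalev (Theorem~\ref{main}). We determine the refined strata for all $K$, together with their stabilisers (Theorem~\ref{strata}). We also show that the whole hypertoric variety of the root hyperplanes is a closed subvariety of $Q$, cut out by equating the two moment maps. The second term of \eqref{rho} is the potential of this hypertoric variety. Our main estimate says that adding it makes the regularised Nahm metric positive definite.

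The paper is arranged as follows. In \S1 and \S2 we collect algebraic facts about $Q$ and embed the hypertoric variety. In \S3 we study solutions of Nahm's equations with regular limits. In \S4 we twist their moduli space by the hypertoric variety and map the result to $Q$. Positivity is proved in \S5, and in \S6 the structure is extended over $Q$. We describe the refined strata in \S7 and the hyperk\"ahler strata in \S8.

\section{Complex-symplectic implosion}

Let $K$ be compact, connected and simply connected, with roots $\Delta$, positive roots $\Delta^+$ and Weyl group $\mathcal W$. We write $\ip{\,,\,}$ for minus the Killing form. A bar denotes the conjugation of $\g$ or $G$ fixing the compact form, and $|y|^2=\ip{y,\bar y}$. Weights and coroots are regarded as elements of $\tf$. Thus $\nu$ is the character $\exp h\mapsto e^{i\ip{\nu,h}}$, and the cocharacter $z\mapsto z^{\alpha^\vee}$ sends $e^{i\phi}$ to $\exp\phi\alpha^\vee$. We put $y_\alpha=\ip{y,\alpha^\vee}$. The letter $C$ denotes positive constants depending only on $K$.

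A positive system $P\subset\Delta$ determines a Borel subgroup $B_P=T_\C N_P$ and a quasi-affine variety
\[
 Y_P=T^*(G/N_P)=G\times_{N_P}\mathfrak b_P .
\]
The group $G$ acts on the left, with moment map $\beta[g,y]=\Ad(g)y$. The torus $T_\C$ acts on the right, with moment map $\lambda$ given by the $\tf_\C$-component of $y$. The universal implosion $Q=\Spec\C[Y_{\Delta^+}]$ is a normal affine variety \cite{GR} with symplectic singularities \cite{Ga}. The locus where $\lambda$ is regular is
\[
 Q^\rs=G\times\tf_\C^\reg,\qquad\text{with symplectic form}\quad
 \Omega=-d\ip{\lambda,g^{-1}dg}.
\]

The quotient $Y_P/T_\C$ is the Grothendieck--Springer space. It maps properly onto $\g\times_{\tf_\C/\mathcal W}\tf_\C$ and has the same ring of functions, and the map is an isomorphism over the regular elements of $\g$. Hence $(\beta,\lambda)$ is the GIT quotient map of $Q$ by $T_\C$. Where $\beta$ is regular it is a principal bundle, and $Q$ is smooth there.

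The next lemma expresses the Gelfand--Graev action \cite{GR,GK} in coordinates.

\begin{lemma}\label{charts}
Put $c_P(\lambda)=\prod_{\alpha\in\Delta^+\setminus P}(-i\lambda_\alpha)^{-\alpha^\vee}$. The map $Q^\rs\to Y_P$ given by $(g,\lambda)\mapsto[gc_P(\lambda),\lambda]$ induces an isomorphism $\C[Y_P]\cong\C[Q]$.
\end{lemma}

\begin{proof}
It suffices to compare $P$ with the system $P'$ obtained by changing the sign of a simple root $\alpha\in P$. Then $c_{P'}=c_P\,(\pm i\lambda_\alpha)^{-\alpha^\vee}$. Let $\bigl(\begin{smallmatrix}a&b\\0&-a\end{smallmatrix}\bigr)$ be the component of $y\in\mathfrak b_P$ in the $\mathfrak{sl}_2$ of $\alpha$, so that $a$ is a constant multiple of $\lambda_\alpha$. On diagonalising this matrix we find that, up to a constant element of $T_\C$, the transition map is $[g,y]\mapsto[gm,\Ad(m^{-1})y]$ with
\[
 m=\begin{pmatrix}1/2a&-b\\0&2a\end{pmatrix}
 \qquad\text{or}\qquad
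 m=\begin{pmatrix}0&-b\\1/b&2a\end{pmatrix}.
\]
These two matrices agree modulo $N_{P'}$. So the transition map is a morphism outside the codimension two set $a=b=0$, and $\C[Y_{P'}]\subset\C[Y_P]$. The reverse inclusion follows by symmetry.
\end{proof}

We may therefore regard each $Y_P$ as an open subset of $Q$. This has three consequences.

First, a representative of $w\in\mathcal W$ gives an isomorphism $Y_{\Delta^+}\to Y_{w\Delta^+}$, and so an automorphism of $Q$. This fixes $\beta$ and acts by $w$ on $\lambda$ and on $T_\C$.

Secondly, conjugation $Y_{-\Delta^+}\to Y_{\Delta^+}$ gives an antiholomorphic automorphism $j$ of $Q$, with $j(qt)=j(q)\bar t$ for $t\in T_\C$. Let $\C^*$ act on $Q$, and record $j$, by the formulae
\[
 c\cdot(g,\lambda)=\Bigl(g\prod_{\alpha>0}c^{\alpha^\vee},c^2\lambda\Bigr),
 \qquad
 j(g,\lambda)=\Bigl(\bar g\prod_{\alpha>0}(i\bar\lambda_\alpha)^{\alpha^\vee},\bar\lambda\Bigr).
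\]
By an \emph{eigenfunction} we mean an eigenvector for $T_\C\times\C^*$ in $\C[Q]$. If $f$ has weight $\nu$ and degree $d$, then $f^*=\overline{f\circ j}$ has weight $-\nu$ and degree $d$. So $ff^*$ is a nonzero polynomial of degree $d$ in $(\beta,\lambda)$. As $Q$ has only constant units, $d>0$ unless $f$ is constant. We choose generating eigenfunctions $f_k$ of degrees $d_k>0$, and put
\[
 r=\max_k|f_k|^{1/d_k}.
\]

Thirdly, let $e_\nu$ be a unit vector of weight $\nu$ in the irreducible representation with extremal weight $\nu$. If $\nu$ is $P$-dominant, the map $[g,y]\mapsto ge_\nu$ on $Y_P$ extends to a vector $v_\nu$ of eigenfunctions on $Q$, of weight $\nu$ and degree $\sum_{\alpha>0}|\nu_\alpha|$. The pairing of $v_\nu$ with $v_{-\nu}$ is a nonzero multiple of $\prod_{\alpha>0}\lambda_\alpha^{|\nu_\alpha|}$.

For $q\in Q$ let $\mathcal C(q)\subset\tf$ be the cone generated by the weights of the eigenfunctions not vanishing at $q$. The orbit $qT_\C$ is closed if and only if $\mathcal C(q)$ is a subspace. For a Levi subgroup $L\supset T_\C$, write $\zf_L$ for the intersection of $\tf$ with the centre of its Lie algebra. The pairing above shows that
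\begin{equation}\label{cone}
 \zf_L\subset\mathcal C(q)\qquad\text{if $L$ is the centraliser of $\lambda(q)$.}
\end{equation}

\begin{definition}
Let $\cO$ be a nilpotent adjoint orbit of $L$. We write $T_\cO\subset T$ for the torus generated by the coroots of those simple factors of $L$ in which $\cO$ is not regular.
\end{definition}

\begin{lemma}\label{stab}
Let $\lambda$ have centraliser $L$, and let $e\in\cO$. The closed $T_\C$-orbit over $(\lambda+e,\lambda)$ has stabiliser $(T_\cO)_\C$.
\end{lemma}

\begin{proof}
The characters trivial on the stabiliser form a lattice $\Lambda$, invariant under the Weyl group of $L$. Functions of weight $\nu$ are sections of a line bundle on $Y_P/T_\C$, pulled back from $G/B_P$. We have $\nu\in\Lambda$ exactly when there are functions of weights $\pm\nu$ whose product is nonzero at $(\lambda+e,\lambda)$. The fibre of $Y_P/T_\C$ over this point is the Springer fibre of $e$ in the flag variety of $L$.

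If $e$ is not regular in some factor, this fibre contains a projective line associated to a simple root $\alpha$ of that factor. For $\nu\in\Lambda$ the line bundle is trivial on this line, so $\nu_\alpha=0$. By Weyl invariance, $\nu_\alpha=0$ for all roots of the factor.

Conversely, suppose that $\nu$ is trivial on $T_\cO$. Choose $P$ so that the non-regular factors and $T_\C$ generate the Levi subgroup of a parabolic $B'\supset B_P$. The line bundle is then pulled back from $G/B'$, and the Springer fibre maps to a single point of $G/B'$. By properness, the bundle is trivial over the preimage of an affine neighbourhood of $(\lambda+e,\lambda)$. Clearing denominators gives the required functions.
\end{proof}

\section{The hypertoric variety}

For $\tau\in\tf^3$ we always write $x=\tau_1$ and $\lambda=\tau_2+i\tau_3$. We call $\tau$ \emph{regular} if every $\tau_\alpha\in\mathbb R^3$ is nonzero. Consider the points $(z_\alpha,w_\alpha)$ of $\HH^{\Delta^+}$ such that, for some $\tau\in\tf^3$,
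\[
 z_\alpha w_\alpha=-i\lambda_\alpha,\qquad |w_\alpha|^2-|z_\alpha|^2=2x_\alpha .
\]
Let $X$ be the quotient of this set by the kernel of the map $\mathrm U(1)^{\Delta^+}\to T$ given by the coroots. This is the hypertoric variety of the root hyperplanes. Its moment map is $\tau$ and its hyperk\"ahler potential is $\sum_{\alpha>0}|\tau_\alpha|$.

The locus $X'$ where $\tau$ is regular is a principal $T$-bundle over the regular triples. By \cite{BD} it has a connection form $\theta_0$ such that
\begin{equation}\label{GH0}
 \omega_1=\ip{\theta_0\wedge d\tau_1}+\ip{V_0\,d\tau_2\wedge d\tau_3},
 \qquad V_0h=\sum_{\alpha>0}\frac{h_\alpha\,\alpha^\vee}{2|\tau_\alpha|},
\end{equation}
and cyclically. The element of $\SU(2)$ with first row $(a,b)$ acts on $X$ by $(z,w)\mapsto(az+b\bar w,\,aw-b\bar z)$. It rotates $\tau$, sending $\lambda$ to
\begin{equation}\label{rot}
 \lambda(a,b)=a^2\lambda+2iab\,x+b^2\bar\lambda,
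\end{equation}
and it rotates the three K\"ahler forms in the same way.

Put $z_{-\alpha}=w_\alpha$ and $s_P=\prod_{\alpha\in P}z_\alpha^{\alpha^\vee}$, and write $s=s_{\Delta^+}$. Then $s_P=s\,c_P(\lambda)$. The pair $(s,\lambda)$ identifies the part of $X$ where $\lambda$ is regular with $T_\C\times\tf_\C^\reg$. There we have
\[
 \omega_2+i\omega_3=\sum dz_\alpha\wedge dw_\alpha=-d\ip{\lambda,s^{-1}ds}.
\]

\begin{proposition}\label{hypertoric}
The inclusion $T_\C\times\tf_\C^\reg\subset Q^\rs$ extends to a closed embedding of affine varieties $X\to Q$.
\end{proposition}

\begin{proof}
The weight $\nu$ part of $\C[X]$ is $\C[\lambda]m_\nu$, where $m_\nu=\prod_{\nu_\alpha>0}z_\alpha^{\nu_\alpha}$. Let $f\in\C[Q]$ have weight $\nu$, and choose $P$ for which $\nu$ is dominant. The restriction of $f$ is $f[s_P,\lambda]=m_\nu f[1,\lambda]$, computed in $Y_P$, and this lies in $\C[X]$. Since $v_\nu$ restricts to $m_\nu e_\nu$, restriction is surjective.
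\end{proof}

\section{Nahm's equations}

We take Nahm's equations on $[0,\infty)$ in the form
\[
 \dot T_i+[T_0,T_i]+[T_j,T_k]=0,\qquad (ijk)\text{ cyclic}.
\]
With $A=T_0+iT_1$ and $\beta=T_2+iT_3$, they imply $\dot\beta+[A,\beta]=0$. A \emph{bounded solution} is a bounded triple $\bT$ solving the equations with $T_0=0$. Its \emph{size} is $R=|\bT(0)|$. The group $\SU(2)$ rotates solutions as in \eqref{rot}. We call $\tau$ \emph{generic} if $\lambda$ and $\tau$ have the same centraliser. Any $\tau$ is made generic by a dense set of rotations.

\begin{theorem}[\cite{Kr1,Kr2,Biq,Ko}]\label{KBK}
Every bounded solution is $K$-conjugate to one of the form $\tau+\sigma/t+o(1/t)$. Here $\tau\in\tf^3$, and $\sigma$ is a possibly zero $\mathfrak{su}(2)$-triple commuting with $\tau$. Given $\tau$, the class of $\sigma$ is determined by the nilpotent orbit $\cO$ of $\sigma_2+i\sigma_3$ under the centraliser of $\tau$, and $\cO$ is unchanged by rotations.

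The solutions of type $(\tau,\cO)$ form a hyperk\"ahler manifold with the $L^2$ metric. For generic $\tau$, the map $\bT\mapsto\beta(0)$ identifies it with the complex-symplectic orbit $G(\lambda+\cO)$.
\end{theorem}

When $\tau$ is regular we denote this manifold by $\cM_\tau$. Theorem~\ref{KBK} gives no control as $\tau$ varies, so we shall need some uniform estimates.

\begin{lemma}\label{decay}
For a bounded solution, $F=\frac23(|\bT|^2-|\tau|^2)$ satisfies
\[
 0\le F\le C(t+R^{-1})^{-2},\qquad 0\le-\dot F\le C(t+R^{-1})^{-3}.
\]
Moreover $R\le C(|\beta(0)|+|x|)$, and the quantity \eqref{rho} satisfies $C^{-1}R\le\rho\le CR$.
\end{lemma}

\begin{proof}
For each $i$ we have $\frac d{dt}|T_i|^2=-2\ip{T_1,[T_2,T_3]}$. Hence $|T_i|^2-|\tau_i|^2=F/2$, which gives the bound on $R$. We also get $|\dot F|\le C|\bT|^3$ and $\ddot F=4|\dot\bT|^2$. So $F$ is convex and decreases to zero.

Henrici's inequality \cite{He} bounds $\|Y\|^2-\sum|\text{eigenvalues of }Y|^2$ by a dimensional constant times $\|[Y,Y^*]\|$. Applied to $Y=\operatorname{ad}\beta$, it gives $F=|\beta|^2-|\lambda|^2\le C|\dot\bT|$. Thus $\ddot F\ge C^{-1}F^2$. Integrating from infinity gives $-\dot F\ge C^{-1}F^{3/2}$, and the bound on $F$ follows. The bound on $\dot F$ follows from $|\dot F|\le CR^3$ and $-\dot F(t)\le 2F(t/2)/t$.

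The upper bound on $\rho$ is now clear. For the lower bound, either $|\tau|^2\ge R^2/2$, or else $F(0)\ge R^2/3$ and we use $|\dot F|\le CR^3$.
\end{proof}

Let $\cN$ be the set of pairs $(k,\bT)$, where $k\in K$ and $\bT$ converges to $\Ad(k)\tau$ for some regular $\tau$. By the stable manifold theorem $\cN$ is a manifold. The convergence is exponential, locally uniformly and with all derivatives in the parameters. The group $K$ acts on the left and $T$ acts on $k$ on the right.

Apply a gauge transformation equal to $1$ at $t=0$ and to $k^{-1}$ for large $t$. This identifies $\cN$ with the space of quadruples solving Nahm's equations and tending exponentially to $(0,\tau)$, modulo gauge transformations trivial at both ends (cf.\ \cite{Kr1,DKR}). Put
\[
 D\xi=(\dot\xi+[T_0,\xi],[T_1,\xi],[T_2,\xi],[T_3,\xi]),
\]
and let $I_1,I_2,I_3$ be left multiplication by the unit quaternions. The linearised equations are $D^*I_ia=0$. For quadruples tending exponentially to limits in $\tf^4$ we use Bielawski's product \cite{Bie},
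\[
 (a,a')=\int_0^\infty\bigl(\ip{a,a'}-\ip{a(\infty),a'(\infty)}\bigr)dt,
 \qquad \omega_i(a,a')=(I_ia,a').
\]
Suppose that $\xi(0)=0$ and $\xi=th+v+O(e^{-\epsilon t})$ with $h,v\in\tf$. Integration by parts gives
\begin{equation}\label{green}
 (D\xi,a)=\ip{v,a_0(\infty)}+\int_0^\infty\ip{\xi,D^*a}\,dt .
\end{equation}
So the $\omega_i$ descend to closed forms on $\cN$. The action of $v\in\tf$ is generated by $D\xi$ with $h=0$, and its moment map is $\tau$. In the same way the moment map of $K$ is $\bT(0)$.

At infinity $D^*D$ is an exponentially small perturbation of $-\partial_t^2-\sum(\operatorname{ad}\tau_i)^2$. Also $|\xi|$ is convex whenever $D^*D\xi=0$, so a bounded solution with $\xi(0)=0$ vanishes. It follows that, for exponentially decaying $f$, the equation $D^*D\xi=f$ has a unique solution of the form $th+v+O(e^{-\epsilon t})$ with prescribed $\xi(0)$ and $h$. We define $\xi_h$ and $V\in\operatorname{End}\tf$ by
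\[
 D^*D\xi_h=0,\qquad \xi_h(0)=0,\qquad \xi_h=th+Vh+O(e^{-\epsilon t}).
\]
Then $\ip{Vh,h'}=(D\xi_h,D\xi_{h'})$, so $V$ is symmetric. It is invariant under rotations and vanishes at constant solutions.

Let $H$ be the space of decaying linearised solutions with $D^*a=0$. It is the tangent space of $\cM_\tau$. The linearised solution $I_iD\xi_h$ changes $\tau_i$ by $h$, so
\[
 T\cN=H\oplus\tf\oplus\bigoplus_{i=1}^3\{I_iD\xi_h:h\in\tf\}.
\]
Write $\theta_\cN$ for the projection to the summand $\tf$. Evaluating $\omega_1$ on each pair of summands by \eqref{green}, we obtain
\begin{equation}\label{GH1}
 \omega_1=\omega_1^H+\ip{\theta_\cN\wedge d\tau_1}+\ip{V\,d\tau_2\wedge d\tau_3},
\end{equation}
and cyclically.

\begin{lemma}\label{killing}
The vector field $\tilde\eta$ generated by $\eta\in\kf$ satisfies $|\tilde\eta^H|^2\le CR|\eta|^2$ and $|\theta_\cN(\tilde\eta)|\le|\eta|$.
\end{lemma}

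\begin{proof}
Let $\xi$ be the bounded solution of $D^*D\xi=0$ with $\xi(0)=\eta$. Then $\tilde\eta^H=-D\xi$ and $\theta_\cN(\tilde\eta)=\xi(\infty)$. The second bound follows from the convexity of $|\xi|$. For the first, note that $\xi$ minimises $\int|D\xi|^2$ given its initial value, and compare it with $\max(1-Rt,0)\eta$ in the gauge $T_0=0$.
\end{proof}

Now suppose that $\dot\beta+[A,\beta]=0$ and that $(A,\beta)$ tends exponentially to $(A_\infty,\lambda)\in\tf_\C\times\tf_\C^\reg$. There is a unique path $u$ in $G$ with
\[
 \dot u=-Au,\qquad \beta=\Ad(u)\lambda,\qquad u\exp(tA_\infty)\to1 .
\]
Indeed, for large $t$ we have $\beta=\Ad(e^\chi)\lambda$ with $\chi\perp\tf_\C$ exponentially small. Gauging by $e^{-\chi}$ makes $A$ take values in $\tf_\C$, and the equation for $u$ can then be integrated. We put $g=u(0)$. This depends holomorphically on $(A,\beta)$. It is unchanged if we rescale $\beta$ or add a constant multiple of $\beta$ to $A$. In particular we obtain a $K\times T$-equivariant map $g$ to $G$ on the subset $\cN^\rs$ where $\lambda$ is regular.

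\begin{lemma}\label{gmap}
\textup{(i)} We have $\omega_2+i\omega_3=-d\ip{\lambda,g^{-1}dg}$ on $\cN^\rs$. The differential of $g$ is complex linear on $H$, and $g^{-1}dg(I_1D\xi_h)=iVh$.

\textup{(ii)} For every weight $\nu$ we have $|ge_\nu|\ge1$.

\textup{(iii)} The map $gN_P$ to $G/N_P$ extends continuously over the subset of $\cN$ where $x_\alpha\le0$ for all $\alpha\in P$.
\end{lemma}

\begin{proof}
(i) The form $\omega_2+i\omega_3$ is $-d$ of the regularised integral of $\ip{\beta,\delta A}$. Now $\ip{\beta,\delta A}=-\frac d{dt}\ip{\lambda,u^{-1}\delta u}$, and $\ip{\lambda,u^{-1}\delta u}=-t\ip{\lambda,\delta A_\infty}+o(1)$. So that integral is $\ip{\lambda,g^{-1}\delta g}$. Next, $I_1$ multiplies $(\delta A,\delta\beta)$ by $i$. Finally, the gauge transformation $e^{-\xi_h}$ replaces $u$ by $e^{-\xi_h}ue^{Vh}$.

(ii) This is a version of Donaldson's convexity argument \cite{Do}. In the gauge $T_0=0$, the operator $A$ is Hermitian and $-2\dot A=[\beta,\beta^*]$. The vector $v=ue_\nu$ solves $\dot v=-Av$ and is an eigenvector of $\beta$, so $|\beta^*v|\ge|\beta v|$. Therefore
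\[
 \frac{d^2}{dt^2}|v|^2=4|Av|^2+|\beta^*v|^2-|\beta v|^2\ge4|Av|^2,
\]
and $\log|v|$ is convex by Cauchy--Schwarz. The convex function $\log|v|-t\ip{\nu,x}$ tends to zero, so it is non-negative at $t=0$.

(iii) Let $\nu$ be $P$-dominant. On the given subset $B=A_\infty+\ip{\nu,x}$ has non-positive eigenvalues. The rescaled vector $v=e^{-t\ip{\nu,x}}ue_\nu$ solves
\[
 v(t)=e_\nu+\int_t^\infty e^{(t'-t)B}\bigl(A(t')-A_\infty\bigr)v(t')\,dt' .
\]
This Volterra equation has an integrable kernel whether or not $\lambda$ is regular. So it has a unique bounded solution, which is nowhere zero and depends continuously on the data. Taking $\nu$ to be the fundamental weights embeds $G/N_P$ as a closed subset of a product of punctured vector spaces, and the claim follows.
\end{proof}

\section{Twisting and twistor lines}

We now combine $\cN$ with $X$, in the spirit of the constructions in \cite{Bie,DS}.

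\begin{definition}
Let $M=(\cN\times_{\tf^3}X')/T$, where $T$ acts antidiagonally. Put $W=V+V_0$ and $\theta=\theta_\cN+\theta_0$.
\end{definition}

The sums of the forms \eqref{GH0} and \eqref{GH1} descend to closed forms on $M$, given by
\begin{equation}\label{GH}
 \omega_1=\omega_1^H+\ip{\theta\wedge d\tau_1}+\ip{W\,d\tau_2\wedge d\tau_3}
\end{equation}
and cyclically. Wherever $W$ is positive definite, these are the fundamental forms of
\begin{equation}\label{metric}
 \mathsf g=\mathsf g_H+\ip{W^{-1}\theta,\theta}+\sum_i\ip{W\,d\tau_i,d\tau_i}.
\end{equation}
As they are closed, $\mathsf g$ is hyperk\"ahler there \cite[Lemma 6.8]{Hi}.

The group $K\times T\times\SU(2)$ acts on $M$. So do the dilations $\bT(t)\mapsto c^2\bT(c^2t)$, $(z,w)\mapsto c(z,w)$ for $c>0$, which multiply the $\omega_i$ by $c^2$. On the subset $M^\rs$ where $\lambda$ is regular, define
\[
 \Phi=(gs,\lambda)\colon M^\rs\to Q^\rs .
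\]
This map is equivariant for $K\times T$ and for dilations, and $\Phi^*\Omega=\omega_2+i\omega_3$ by Lemma~\ref{gmap}(i).

Suppose that $x_\alpha\le0$ for all $\alpha\in P$. Then $|z_\alpha|^2=|\tau_\alpha|-x_\alpha>0$ for $\alpha\in P$, so $s_P$ is defined. In the chart $Y_P\subset G/N_P\times\g$ we have $\Phi=(gs_PN_P,\beta(0))$. By Lemma~\ref{gmap}(iii), $\Phi$ therefore extends to a continuous map from $M$ to $\bigcup_PY_P\subset Q^\reg$.

Twistor lines were used to study the $\SU(n)$ implosion in \cite{DKS3}. For us a \emph{line} is a $\C^*$-equivariant polynomial map $\ell\colon\C^2\to Q$ satisfying the reality condition $\ell(-\bar b,\bar a)=j\ell(a,b)$. The lines form a real affine algebraic set.

\begin{proposition}\label{lines}
For $m\in M$, the map $(a,b)\mapsto\Phi((a,b)\cdot m)$ on $S^3=\SU(2)$ extends to a line $\ell_m$. If the Nahm solution of $m$ has size $R$, then
\[
 C^{-1}R\le r^2\circ\ell_m\le CR\qquad\text{on $S^3$.}
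\]
\end{proposition}

\begin{proof}
If $(A',\beta')$ is the rotation of $(A,\beta)$ by $(a,b)$, then
\[
 \beta'=a^2\beta+2iab\,T_1+b^2\bar\beta,\qquad
 A'+(\bar b/a)\beta'=A+(b/a)\bar\beta .
\]
So the rotated $g$ is a holomorphic function of $b/a$, away from finitely many points. The rotated $s$ is $\prod(az_\alpha+b\bar w_\alpha)^{\alpha^\vee}$. Hence the homogeneous extension of our map is $\C^*$-equivariant, continuous on $\C^2\setminus0$, and holomorphic off a divisor. It is therefore polynomial. The element $(0,1)$ sends $g$ to $\bar g$ and $z_\alpha$ to $\bar w_\alpha$, which gives the reality condition.

Let $f$ be one of the generators, of degree $d$. Since $ff^*$ is a polynomial of degree $d$ in $(\beta,\lambda)$, we have $|ff^*|\circ\ell_m\le CR^d$ on $S^3$. By reality, $\log|f\circ\ell_m|$ and $\log|f^*\circ\ell_m|$ have the same mean over $S^3$. The supremum on $S^3$ of a binary form of degree $d$ is at most a constant times its geometric mean, as we see by factorising the form. So $|f\circ\ell_m|\le CR^{d/2}$.

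For the lower bound it suffices, by continuity and Lemma~\ref{decay}, to show that $|x|\le Cr^2(\Phi(m))$ on $M^\rs$. Choose $P$ with $x_\alpha\le0$ on $P$. Let $\nu$ be the fundamental weight dual to a simple root of $P$ at which $|x_\alpha|$ is greatest. Every root with $\nu_\alpha>0$ then has $|z_\alpha|^2\ge|x|/C$. By Lemma~\ref{gmap}(ii),
\[
 |v_\nu(\Phi(m))|=|m_\nu|\,|ge_\nu|\ge(|x|/C)^{\deg v_\nu/2}.\qedhere
\]
\end{proof}

\section{Positivity of the metric}

We shall show that $W$ is superharmonic along each $\cM_\tau$ and then control it at infinity. The first step is modelled on the equations of Pedersen and Poon \cite{PP}, and resembles Schumacher's treatment of families \cite{Sch}. The second adapts Li's mean value argument \cite{Li}.

Fix a regular $\lambda$, and let $\mathsf O_\lambda$ be its adjoint orbit, of complex dimension $n$. By Theorem~\ref{KBK}, the map $(p,x)=(\beta(0),\tau_1)$ identifies the quotient by $T$ of the corresponding subset of $M$ with $\mathsf O_\lambda\times\tf$. The manifolds $\cM_\tau$ give Ricci-flat K\"ahler forms $\omega_x$ on $\mathsf O_\lambda$. These all have the same volume form, a multiple of the Liouville form.

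Using a local holomorphic section $\gamma$ of $G\to\mathsf O_\lambda$, write
\[
 \Phi=\bigl(\gamma(p)\exp(\phi+i\psi(p,x)),\lambda\bigr),\qquad \phi,\psi\in\tf .
\]
The differences $\psi(p,x)-\psi(p,x')$ do not depend on $\gamma$. We take $d^c=-d\circ I_1$ in the variable $p$, and write $\partial_h$ for differentiation with respect to $x$ in the direction $h\in\tf$.

\begin{lemma}\label{PP}
We have $\partial_h\psi=Wh$ and $\partial_h\omega_x=-dd^c\ip{h,\psi}$.
\end{lemma}

\begin{proof}
The horizontal lift of $\partial_h$ to $\cN$ is $I_1D\xi_h$, which fixes $\beta(0)$. Its lift to $X'$ is $I_1$ applied to the vector field generated by $V_0h$. Together they change $gs$ by $i(V+V_0)h$, by Lemma~\ref{gmap}(i). This proves the first formula, and shows that $d\phi$ vanishes on the lift.

Since $d\phi+i\,d\psi$ is complex linear on $H$, we get $\theta=d\phi+d^c\psi$. The second formula now follows from the closedness of $\omega_1=\omega_x+\ip{\theta\wedge dx}$.
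\end{proof}

Fix a small closed ball $\mathbb B\subset\g$ of regular elements, centred at a regular nilpotent element. Put $\mathbb B_R=\mathsf O_\lambda\cap R\,\mathbb B$.

\begin{lemma}\label{harnack}
Let $u\ge0$ be superharmonic on $(\mathsf O_\lambda,\omega_x)$. If the solution corresponding to $p$ has size at most $R/C$, then $u(p)\ge C^{-1}\inf_{\mathbb B_R}u$. The constants are independent of $\tau$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{decay} and~\ref{killing}, the proper function $(1+|p|^2)^{1/4}$ has bounded gradient. So the metric is complete.

Consider a solution of size at most $CR$. The path of translates $\bT(\cdot+t)$ ends at a constant solution. Its squared speed is at most $\int_t^\infty|\dot\bT|^2=-\dot F(t)/4$, so its length is at most $C\sqrt R$ by Lemma~\ref{decay}. The constant solutions form one $K$-orbit, of diameter at most $C\sqrt R$ by Lemma~\ref{killing}. As $|\tau|\le R$, the points of $\mathbb B_R$ have size at most $CR$. Hence they lie within distance $C\sqrt R$ of $p$.

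The Liouville volume of $\mathbb B_R$ is $R^n$ times that of $\mathsf O_{\lambda/R}\cap\mathbb B$. The adjoint quotient is a submersion on $\mathbb B$ and $\lambda/R$ is small, so this volume is at least $R^n/C$.

On a complete Ricci-flat manifold of real dimension $2n$, the heat kernel at time $R$ is at least $(4\pi R)^{-n}e^{-\operatorname{dist}^2/4R}$ \cite{CY}. A non-negative superharmonic function dominates its heat flow, and the result follows.
\end{proof}

\begin{lemma}\label{infinity}
As $R\to\infty$, the difference $\psi(p,x)-\psi(p,x')$ tends to zero uniformly for $p\in\mathbb B_R$ and bounded $x,x'$.
\end{lemma}

\begin{proof}
Take sequences of points $m,m'\in M$ over $(p,x)$ and $(p,x')$ with $R\to\infty$, and dilate them by $R^{-1/2}$. Their sizes are then bounded. By Proposition~\ref{lines} we may assume that their lines converge to $\ell$ and $\ell'$.

The Nahm solutions converge to bounded solutions with $\tau=0$ and with the same initial value $\beta(0)\in\mathbb B$, which is regular nilpotent. By Theorem~\ref{KBK} these two solutions coincide, and $\beta\circ\ell=\beta\circ\ell'$ is regular on all of $\C^2\setminus0$.

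Over regular elements $Q$ is a principal $T_\C$-bundle. So $\ell'=\ell t$ for a holomorphic map $t\colon\mathbb P^1\to T_\C$. This map is constant, and reality gives $t=\bar t$, that is, $t\in T$. The elements of $T_\C$ carrying $\Phi(m)$ to $\Phi(m')$ converge to $t$, which is the assertion.
\end{proof}

\begin{theorem}\label{positive}
The endomorphism $W$ is positive definite on $M$. The map $\Phi\colon M^\rs\to Q^\rs$ is an isomorphism of complex-symplectic manifolds.
\end{theorem}

\begin{proof}
We first show that $V$ is bounded on $\mathsf O_\lambda$, locally uniformly in $x$. Let $V'$ and $\xi_h'$ correspond to the restriction of the solution to $[1,\infty)$, so that $\xi'_h=(t-1)h+V'h+o(1)$. The difference $\xi_h-\xi_h'$ is a bounded solution of $D^*D\xi=0$ on $[1,\infty)$. By convexity,
\[
 |Vh-V'h+h|\le|\xi_h(1)|\le|h| .
\]
By Lemma~\ref{decay} the values $\beta(1)$ lie in a compact subset of $\mathsf O_\lambda$. So $V'$ is bounded, and hence so is $V$.

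Fix $x$ and $h\ne0$, and put
\[
 U_h=\int_0^1\ip{h,\psi(p,x+th)-\psi(p,x-th)}\,dt .
\]
By Lemma~\ref{PP} this is a bounded function of $p$, and
\[
 dd^cU_h=2\omega_x-\omega_{x+h}-\omega_{x-h}.
\]
The three K\"ahler forms have the same volume form. By the inequality of arithmetic and geometric means, the traces of $\omega_{x\pm h}$ with respect to $\omega_x$ are at least $n$. So $U_h$ is superharmonic.

Let $\kappa=\inf U_h$. Apply Lemma~\ref{harnack} to $U_h-\kappa$ and let $R\to\infty$. Lemma~\ref{infinity} gives $U_h(p)-\kappa\ge-\kappa/C$ for every $p$. Taking the infimum over $p$ shows that $\kappa\ge0$.

As $\epsilon\to0$, the function $\epsilon^{-2}U_{\epsilon h}$ converges locally smoothly to $\ip{Wh,h}$. So $\ip{Wh,h}$ is non-negative and superharmonic. It is positive at the constant solutions, where $W=V_0$, and therefore positive everywhere. Thus $W>0$ on $M^\rs$, and by rotation on all of $M$.

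Since $\Phi^*\Omega=\omega_2+i\omega_3$, the map $\Phi$ is now a local biholomorphism on $M^\rs$. For fixed $p$, the map $\psi(p,\cdot)\colon\tf\to\tf$ has positive definite derivative. It is proper because $|x|\le Cr^2\circ\Phi$. So it is bijective, and hence so is $\Phi$.
\end{proof}

\section{Extending the structure}

From now on we identify $M^\rs$ with $Q^\rs$. Let $E$ be the vector field generating the dilations. The diagonal circle of $\SU(2)$ acts as the unit circle of $\C^*$, so it is generated by $I_1E$. By rotation, the generators of $\SU(2)$ are given in terms of the $I_iE$ by the same formulae as on flat space.

This circle multiplies $\beta$ by $e^{2i\phi}$ and $(z,w)$ by $e^{i\phi}$. Its Hamiltonian is therefore $\int F\,dt+\sum_{\alpha>0}|\tau_\alpha|$, which is the function $\rho$ of \eqref{rho}. It follows that $d\rho=\mathsf g(E,\cdot)$ and $2\omega_1=dd^c\rho$. By Lemma~\ref{decay} and Proposition~\ref{lines},
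\begin{equation}\label{compare}
 C^{-1}r^2\le\rho\le Cr^2 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5]{Ng}, \cite[Lemma 3.6]{BBEGZ}}]\label{regularity}
Let $Y$ be a positively graded affine variety of dimension $n>0$ with symplectic singularities, whose form $\Omega$ has weight two. Let $\rho$ be plurisubharmonic on a dense $\C^*$-invariant Zariski open subset of $Y^\reg$. Suppose that $\rho(cq)=|c|^2\rho(q)$, that $\rho$ is comparable with $r^2$, and that $(dd^c\rho)^n$ is a positive constant multiple of $(\Omega\wedge\bar\Omega)^{n/2}$ in the sense of Bedford and Taylor. Then $\rho$ extends to a continuous plurisubharmonic function on $Y$, which is smooth on $Y^\reg$.
\end{theorem}

We explain how this statement arises from the references. The function $\rho$ extends to a locally bounded plurisubharmonic function, whose Monge--Amp\`ere measure charges no proper analytic subset. It is thus a conical Calabi--Yau potential on a Fano cone, and \cite{Ng} gives smoothness. It also defines a K\"ahler--Einstein metric on the log Fano pair $(Y\setminus0)/\C^*$. Such metrics have continuous potentials by \cite{BBEGZ}.

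So our $\rho$ is continuous on $Q$ and smooth on $Q^\reg$. The Monge--Amp\`ere equation keeps $\omega_1$ nondegenerate, and the hyperk\"ahler structure extends to $Q^\reg$ by continuity.

\begin{lemma}\label{moment}
For $\eta\in\kf\oplus\tf$ we have $|\tilde\eta|^2\le C\rho|\eta|^2$ on $Q^\rs$. The moment maps $\mu_K=\bT(0)$ and $\mu_T=\tau$ extend continuously to $Q$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{harnack} to $\ip{Wh,h}$, with $R$ a fixed large multiple of the size. After dilation by $R^{-1/2}$, the points over $\mathbb B_R$ lie in the set where $r\le C$ and $\beta\in\mathbb B$. This is a compact subset of $Q^\reg$, so $\ip{W^{-1}h,h}=|\tilde h|^2\le C|h|^2$ on it. Hence $W\ge(CR)^{-1}$. The first claim follows from \eqref{metric} and Lemma~\ref{killing}.

Along the flow of $I_1\tilde\eta$, the first derivative of $\rho$ is twice the real moment map of $\eta$, and the second derivative is $2|\tilde\eta|^2$. This flow is the action of $\exp(it\eta)$, which is continuous on $Q$ and preserves $Q^\rs$. So the real moment map is a locally uniform limit of difference quotients of the continuous function $\rho$. The complex moment maps $\beta$ and $\lambda$ are regular functions.
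\end{proof}

Passing to limits, we see that $\mu_K(q)$ is the initial value of a bounded solution for every $q\in Q$. Each invariant polynomial takes equal values on $\beta(a,b)$ and $\lambda(a,b)$, for all $(a,b)$ and all times. So the limit of this solution is conjugate to $\mu_T(q)$. By Lemma~\ref{decay} and dominated convergence, \eqref{rho} holds on all of $Q$.

Let $\hat Q$ be the closure of $\{\ell_m:m\in M^\rs\}$ in the space of lines. The group $K\times T\times\SU(2)$ acts on $\hat Q$. By Proposition~\ref{lines}, the map $\mathrm{ev}\colon\hat Q\to Q$ given by $\ell\mapsto\ell(1,0)$ is proper and surjective. For $\ell\in\hat Q$, the maps $\beta\circ\ell$ and $\lambda\circ\ell$ are determined by the moment maps at $\mathrm{ev}(\ell)$, through \eqref{rot}.

\begin{lemma}\label{rigid}
A connected subset of $\hat Q$ on which $\mu_K\circ\mathrm{ev}$ and $\mu_T\circ\mathrm{ev}$ are constant lies in one $T$-orbit.
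\end{lemma}

\begin{proof}
Fix $\ell_0$ in the subset, and let $\ell$ vary in it. For an eigenfunction $f$, the binary form $(ff^*)\circ\ell$ is independent of $\ell$. If it is zero, then $f\circ\ell=0$ by reality.

Otherwise $f\circ\ell$ has only finitely many possible divisors. By connectedness $f\circ\ell=c_f\,f\circ\ell_0$ for a scalar $c_f$, and reality gives $|c_f|=1$. If $f'$ has the same weight as $f$ and $f'\circ\ell_0\neq0$, then the invariance of $f'f^*$ gives $c_{f'}=c_f$. So $c$ is a unitary character of a sublattice of the weights, and is given by an element of $T$.
\end{proof}

\begin{proposition}\label{homeo}
The map $\mathrm{ev}$ is a homeomorphism. Hence $\SU(2)$ acts continuously on $Q$, commuting with $K\times T$, preserving $\rho$ and rotating the moment maps.
\end{proposition}

\begin{proof}
For $q\in Q^\rs$, the coefficients of $f\circ\ell_q$ are obtained by differentiating $f$ along the fields $I_iE$. These are smooth on $Q^\reg$. So $q\mapsto\ell_q$ extends continuously to $Q^\reg$, and $\mathrm{ev}$ is injective over $Q^\reg$.

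Let $q$ be a singular point. By normality it has a basis of neighbourhoods $U$ with $U^\reg$ connected. The fibre over $q$ is the intersection of the closures of the sets $\{\ell_{q'}:q'\in U^\reg\}$, so it is compact and connected. By Lemma~\ref{rigid} it is an orbit of the stabiliser of $q$ in $T$.

Suppose that the fibre is not a point. Then some circle $S\subset T$ fixes $q$ and acts non-trivially on the fibre. So there are an eigenfunction $f$, of nonzero $S$-weight, and a point $(a,b)$ such that $f(\ell(a,b))\ne0$ on the fibre. By properness, $q'\mapsto f(\ell_{q'}(a,b))$ is continuous and nowhere zero on $U^\reg$ for small $U$. It has nonzero winding number along the $S$-orbits close to $q$, so $\pi_1(U^\reg)$ is infinite.

This contradicts Braun's theorem \cite{Br}, that $\pi_1(U^\reg)$ is finite for small ball neighbourhoods of a Kawamata log terminal singularity. So $\mathrm{ev}$ is a proper continuous bijection.
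\end{proof}

We write $\ell_q$ for the line through any $q\in Q$. Since $M=\SU(2)M^\rs$, the map $\Phi$ is an isometry from $M$ onto the set where $\mu_T$ is regular.

\section{The refined strata}

We first establish a correspondence of Kempf--Ness type for the action of $T$.

\begin{lemma}\label{KN}
\textup{(i)} If $qT_\C$ is closed, then $x$ induces a bijection $qT_\C/T\to\mathcal C(q)$.

\textup{(ii)} If $\mu_T(q)$ is generic, then $qT_\C$ is closed.
\end{lemma}

\begin{proof}
Put $\rho_q(h)=\rho(q\exp ih)$ for $h\in\tf$. Approximating $q$ by points $q_n\in Q^\rs$ shows that $\rho_q$ is convex, with gradient $2x(q\exp ih)$. It is invariant under translation by $\mathcal C(q)^\perp$.

We claim that it is strictly convex modulo this subspace. Suppose that it is affine on the segment from $0$ to $h$. Then $\int_0^1|\tilde h|^2(q_n\exp ith)\,dt\to0$. Along these paths the real moment map of $\eta$ has derivative $\mathsf g(\tilde\eta,\tilde h)$, which is $O(|\tilde h|)$ by Lemma~\ref{moment}. So $\mu_K$ and $\mu_T$ are constant on the path $q\exp ith$. By Lemma~\ref{rigid} this path lies in $qT$, whence $h\perp\mathcal C(q)$. This proves the claim.

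By \eqref{compare}, $\rho_q(th)$ is bounded as $t\to+\infty$ if $\ip{\mathcal C(q),h}\ge0$, and grows exponentially otherwise. If $\mathcal C(q)$ is a subspace, the gradient is therefore a bijection of $\mathcal C(q)$. This proves (i).

For (ii), suppose that $\ip{\mathcal C(q),h}\ge0$. By \eqref{cone} we have $h\perp\zf_L$, and by genericity $x\in\zf_L$. So the convex function $\rho_q(th)$ has zero derivative at $t=0$. Being bounded for $t\ge0$, it is constant there, and so $h\perp\mathcal C(q)$. Thus $\mathcal C(q)$ is a subspace.
\end{proof}

\begin{proposition}\label{quotient}
The map $(\mu_K,\mu_T)$ identifies $Q/T$ homeomorphically with the set of pairs $(\bT(0),\tau)$, where $\bT$ is a bounded solution whose limit is conjugate to $\tau$. The embedding of Proposition~\ref{hypertoric} is $\SU(2)$-equivariant, pulls $\rho$ back to the hypertoric potential, and has image $\{\mu_K=\mu_T\}$.
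\end{proposition}

\begin{proof}
The map is proper, so it is enough to show that it is bijective for each $\tau$. After a rotation we may assume that $\tau$ is generic. By Lemma~\ref{KN} and \eqref{cone}, the $T$-orbits in $\mu_T^{-1}(\tau)$ correspond bijectively to the closed $T_\C$-orbits over $\lambda$. These correspond under $\beta$ to the points of the Kostant variety of $\lambda$. By Theorem~\ref{KBK}, so do the solutions with limit conjugate to $\tau$.

On $T_\C\times\tf_\C^\reg$, the embedding of $X$ is the restriction of $\Phi$ to the constant solutions with $k=1$. By continuity it is $\SU(2)$-equivariant, and $\mu_K=\mu_T=\tau$ on $X$. The statement about $\rho$ follows from \eqref{rho}. The image is $T$-invariant and maps onto $\tf^3$, so it is all of $\{\mu_K=\mu_T\}$.
\end{proof}

\begin{definition}
Let $L\supset T_\C$ be a Levi subgroup and $\cO$ a nilpotent orbit of $L$. We write $Q_{[L,\cO]}$ for the set of points at which $\tau=\mu_T$ has centraliser $L$ and the Nahm solution has type $(\tau,\cO)$. We write $Q^\circ_{[L,\cO]}$ for the dense open subset of $Q_{[L,\cO]}$ on which $\tau$ is generic. Finally, $\zf_{L,\C}^\circ$ denotes the set of elements of $\tf_\C$ with centraliser $L$.
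\end{definition}

\begin{theorem}\label{strata}
For every simply connected compact group $K$, the implosion $Q$ is the disjoint union of the $K\times T\times\SU(2)$-invariant sets $Q_{[L,\cO]}$, and
\[
 Q_{[L,\cO]}=\SU(2)\,Q^\circ_{[L,\cO]} .
\]
Every point of $Q_{[L,\cO]}$ has stabiliser $T_\cO$ in $T$. The map $(\beta,\lambda,x)$ makes $Q^\circ_{[L,\cO]}$ a principal $T/T_\cO$-bundle over
\[
 (G\times_L\cO)\times\zf_{L,\C}^\circ\times\zf_L,
\]
where $([g,e],\lambda)$ stands for $(\Ad(g)(\lambda+e),\lambda)$. Each nonempty fibre of $(\beta,\lambda)$ on $Q^\circ_{[L,\cO]}$ lies in a single closed $T_\C$-orbit, and is the whole orbit if and only if $\cO$ is non-regular in every simple factor of $L$.
\end{theorem}

\begin{proof}
The decomposition and its invariance follow from Theorem~\ref{KBK} and Proposition~\ref{homeo}. By Theorem~\ref{KBK} again, $Q^\circ_{[L,\cO]}$ is the full preimage of the stated base under the proper map $(\beta,\lambda,x)$. By Lemma~\ref{KN} and \eqref{cone}, its points have closed orbits and each fibre over the base is exactly one $T$-orbit.

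Lemma~\ref{stab} gives the stabiliser on $Q^\circ_{[L,\cO]}$, and rotation gives it on $Q_{[L,\cO]}$. A free action of a compact torus makes the quotient map a principal bundle. Finally, by Lemma~\ref{KN}(i), the condition $x\in\zf_L$ holds on the whole closed orbit exactly when $\mathcal C(q)=\zf_L$. By Lemma~\ref{stab} this says that $\cO$ has no regular factor.
\end{proof}

\begin{remark}
For $\SU(n)$, \cite[Theorem 8.1]{DKS2} describes $Q^\circ_{[L,\cO]}$ as a homogeneous bundle for $G$, on which the fibres of the complex moment map are orbits of a complex torus. That description needs the amendment made above, because the real condition $x\in\zf_L$ need not be preserved by the complexified actions. For example, take $K=\SU(2)$, $L=G$ and $\cO$ regular. The stratum is then $\mu_T^{-1}(0)\setminus\{0\}\subset\HH^2$, which has real dimension five.
\end{remark}

\section{The hyperk\"ahler strata}

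It remains to put metrics on the singular set. By Kaledin \cite{Ka}, $Q$ has finitely many symplectic leaves. They are smooth locally closed subvarieties, the closure of a leaf is a union of leaves, and the normalisation of such a closure has symplectic singularities. Each leaf is preserved by $G\times T_\C\times\C^*$.

\begin{lemma}\label{leaves}
The closure of each leaf $\cL$ is the closure of some $Q_{[L,\cO]}$. Hence every leaf is $\SU(2)$-invariant.
\end{lemma}

\begin{proof}
Let $\mathfrak s\subset\tf$ be the subalgebra acting trivially on $\cL$. As $\lambda$ is a homogeneous moment map, $\lambda(\cL)$ is dense in $\mathfrak s_\C^\perp$. Let $L$ be the centraliser of $\mathfrak s^\perp$. At a point $q\in\cL$ with $\lambda(q)\in\zf_{L,\C}^\circ$, we have by \eqref{cone}
\[
 \zf_L\subset\mathcal C(q)\subset\mathfrak s^\perp\subset\zf_L .
\]
So $qT_\C$ is closed and $x(q)\in\zf_L$. Thus a dense Zariski open subset of $\cL$ lies in one $Q^\circ_{[L,\cO]}$.

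Each fibre of $\lambda$ on $Q^\circ_{[L,\cO]}$ lies in a single $G\times T_\C$-orbit. So $\cL$ contains these fibres for a dense set of $\lambda$. By Theorem~\ref{strata}, the two closures agree. The last statement follows since a leaf is its closure with the closures of smaller leaves removed.
\end{proof}

\begin{lemma}\label{semialg}
The map $q\mapsto\ell_q$ is semialgebraic.
\end{lemma}

\begin{proof}
The lines with $\ell(1,0)\in Q^\rs$ form a semialgebraic set, in which $\{\ell_q:q\in Q^\rs\}$ is closed. We show that this subset is also open.

The map $\Phi$ locally identifies the twistor space of $M$ with $(Q^\reg\times(\C^2\setminus0))/\C^*$. So $\ell_q$ is a section of the latter space over $\mathbb P^1$, whose normal bundle is a sum of line bundles of degree one \cite{HKLR}. Nearby sections are therefore determined by their values at $(1,0)$ and $(0,1)$. By reality, a nearby line is determined by $q'=\ell(1,0)$, and so equals $\ell_{q'}$.

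Our subset is thus a union of connected components of a semialgebraic set. It is therefore semialgebraic, and so is its closure $\hat Q$.
\end{proof}

\begin{proposition}\label{leafmetric}
On each leaf $\cL$ the function $\rho$ is smooth. The forms $\omega_1=\frac12dd^c\rho$ and $\omega_2+i\omega_3=\Omega_\cL$ define a hyperk\"ahler metric, and $\SU(2)$ acts smoothly, rotating these forms.
\end{proposition}

\begin{proof}
Let $n=\dim_\C\cL$, which we may assume is positive. Put $Z_q=\partial_\zeta\ell_q(1,\zeta)|_{\zeta=0}$. This depends continuously on $q\in Q$, and is tangent to the leaves by Lemma~\ref{leaves}. On $Q^\reg$ we have $Z=-I_2E$, and so
\begin{equation}\label{Z}
 \iota_Z\Omega=2\partial\rho .
\end{equation}
Equivalently, $2\partial\rho(H_f)=-df(Z)$ for every $f\in\C[Q]$, where $\iota_{H_f}\Omega=df$. The right side is continuous on $Q$. The field $H_f$ has a local flow on $Q$ preserving the leaves, and the integrated form of the identity persists under limits. Since the $H_f$ span $T\cL$, the function $\rho$ is $C^1$ on $\cL$ and satisfies \eqref{Z} there.

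By Lemma~\ref{semialg}, $q\mapsto\ell_q$ is smooth on $\cL$ outside a closed nowhere dense semialgebraic set $\Sigma$. On $\cL\setminus\Sigma$, pull back $\Omega_\cL$ by $q\mapsto\ell_q(a,b)$. The result is holomorphic in $(a,b)\ne0$ and homogeneous of degree two, so it is a quadratic form in $(a,b)$. Its extreme coefficients are $\Omega_\cL$ and $j^*\Omega_\cL=\bar\Omega_\cL$. Its middle coefficient is $d\iota_Z\Omega_\cL=2i\omega_1$. The pull-back is therefore
\begin{equation}\label{pencil}
 a^2\Omega_\cL+2iab\,\omega_1+b^2\bar\Omega_\cL .
\end{equation}
As the pull-back of a $(2,0)$-form, it has rank at most $n$ for all $(a,b)$. This is the pointwise condition for the three forms to satisfy the quaternionic relations \cite[\S3]{HKLR}. Moreover $\omega_1\ge0$, because $\rho$ is plurisubharmonic. So we have a hyperk\"ahler metric on $\cL\setminus\Sigma$, and $\rho$ solves the Monge--Amp\`ere equation there.

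We must check that the Monge--Amp\`ere measure does not charge $\Sigma$. By \eqref{Z}, the graph $\Gamma\subset T^*\cL$ of $d^c\rho$ is a semialgebraic oriented topological manifold. It therefore defines a closed current of locally finite mass, and its part over $\Sigma$ has smaller dimension. Let $\vartheta$ be the tautological one-form on $T^*\cL$, let $\pi$ be the projection, and put
\[
 S_k=\pi_*\bigl([\Gamma]\wedge(d\vartheta)^k\bigr).
\]
This is a closed current, given by the locally integrable form $(dd^c\rho)^k$ on $\cL\setminus\Sigma$. As $\rho$ is $C^1$,
\[
 dd^c(\rho S_{k-1})=d(d^c\rho\wedge S_{k-1})
 =d\pi_*\bigl([\Gamma]\wedge\vartheta\wedge(d\vartheta)^{k-1}\bigr)=S_k .
\]
So the $S_k$ are the Bedford--Taylor products, and the Monge--Amp\`ere equation holds on all of $\cL$.

Theorem~\ref{regularity}, applied to the normalisation of $\overline\cL$, now shows that $\rho$ is smooth on $\cL$. The quaternionic relations extend over $\Sigma$ by continuity. By \eqref{Z} the field $Z$ is smooth on $\cL$. Its flow and the diagonal circle generate $\SU(2)$, so the action is smooth, and by \eqref{pencil} it rotates the forms.
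\end{proof}

We can now collect our results.

\begin{theorem}\label{main}
Let $K$ be any compact, connected, simply connected Lie group. The affine closure $Q$ of $T^*(G/N)$ is a stratified hyperk\"ahler cone, in the following sense.
\begin{enumerate}
\item[\textup{(i)}] The group $K\times T\times\SU(2)$ acts continuously on $Q$. It preserves every symplectic leaf and the continuous proper function $\rho$ given by \eqref{rho}.
\item[\textup{(ii)}] Every leaf is a hyperk\"ahler cone with potential $\rho$ and with its given complex-symplectic form. The group $\SU(2)$ rotates its complex structures, and $K\times T$ acts with hyperk\"ahler moment map $(\mu_K,\mu_T)$.
\item[\textup{(iii)}] The set where $\mu_T$ is regular is isometric to $M$ with the metric \eqref{metric}. The set $\{\mu_K=\mu_T\}$ is the hypertoric variety $X$.
\item[\textup{(iv)}] For every $\tau\in\tf^3$, the reduction $\mu_T^{-1}(\tau)/T$ is the space of bounded Nahm solutions with limit conjugate to $\tau$. In a generic complex structure it is a Kostant variety. The reduced metrics on its strata are those of Kronheimer, Biquard and Kovalev.
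\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Propositions~\ref{homeo} and~\ref{leafmetric} and Lemma~\ref{leaves}. The moment map property holds for the complex components $\beta$ and $\lambda$, and so for all components by rotation. Part (iii) and the first two statements of (iv) follow from Theorem~\ref{positive} and Proposition~\ref{quotient}.

For the last statement, consider $Q_{[L,\cO]}\cap\mu_T^{-1}(\tau)$. It lies in one leaf and has constant stabiliser in $T$. For each generic complex structure, its quotient by $T$ is a $G$-orbit with moment map $\beta(a,b)$. So the reduced complex-symplectic form is the pull-back of the Kirillov--Kostant--Souriau form by $\beta(a,b)$. By Theorem~\ref{KBK} the same holds for the $L^2$ metric, and these forms determine the metric.
\end{proof}

\begin{remark}
A general compact connected group is a finite central quotient of $K\times T'$, with $K$ as above and $T'$ a torus. Its universal implosion is the corresponding quotient of $Q\times T^*T'_\C$, where the second factor is flat. The finite group acts by hyperk\"ahler isometries, so the quotient is again a stratified hyperk\"ahler space.
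\end{remark}

\end{document}
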